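\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{THEOREM}[section]
\newtheorem{lm}[thm]{LEMMA}
\newtheorem{cl}[thm]{COROLLARY}
\newtheorem{prop}[thm]{PROPOSITION}
\theoremstyle{definition}
\newtheorem{defi}[thm]{DEFINITION}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\proj}[1]{|#1\rangle\langle#1|}
\newcommand{\ef}{{\rm E}_{\rm f}}
\newcommand{\er}{{\rm E}_{\rm R}}

\begin{document}

\title{A multiplicative Pauli principle for reduced density matrices of fermionic states}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The one-particle density matrix of $N$ fermions has squared Hilbert--Schmidt norm at most $1/N$. We prove that entanglement with a second system cannot circumvent this bound. For every $N$ and in every dimension, the maximal output $2$-norm of the one-particle reduction is multiplicative under tensor products with an arbitrary completely positive map, and the fermions in every maximizer are in a Slater determinant. The exponent $2$ cannot be increased. It follows that, for any number of fermionic species, Slater determinants uniquely maximize the Hilbert--Schmidt norm, and minimize the R\'enyi entropies of order $p\le2$, of the density matrix that contains one particle of each species. For two particles per species this solves the purity problem of Christandl, Schuch and Winter.
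\end{abstract}

\medskip
\leftline{\footnotesize\qquad Mathematics subject classification numbers: 81V74, 81P47, 94A17}
\leftline{\footnotesize\qquad Key Words: Fermions, Reduced density matrix, R\'enyi entropy, Multiplicativity}

\section{Introduction}\label{intro}

By the Pauli principle, the one-particle density matrix of $N$ fermions satisfies $\gamma_1\le 1/N$. Hence $\tr\gamma_1^2\le1/N$ and $S(\gamma_1)\ge\ln N$, with equality only for Slater determinants \cite{Col}. Carlen, Lieb and Reuvers \cite{CLR} proposed that Slater determinants should be the least entangled fermionic states in a much wider sense. In particular, they conjectured that these states maximize the Hilbert--Schmidt norm, and minimize the entropy, of the two-particle density matrix. The difficulty is pairing. A pair of fermions can behave like a boson, and a condensate of pairs produces the large eigenvalue discovered by Yang \cite{Y}.

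The same difficulty arises for a single particle as soon as the fermions are not alone. Suppose that they are entangled with a second system, and that we keep one fermion together with some part of that system. The fermions can now pair with the second system. Does the Pauli principle still reduce the largest possible value of $\tr\gamma^2$ by the full factor $1/N$? We prove that it does, whatever the second system is.

In the language of information theory this is a question about the multiplicativity of maximal output $p$-norms. Multiplicativity is false in general for every $p>1$ \cite{HW}, and so is its limiting form, the additivity of the minimal output entropy \cite{Has}. Fermions are the standard source of explicit counterexamples. The channel of Werner and Holevo \cite{WH} is the one-particle reduction of $M-1$ fermions in $M$ orbitals. Grudka, Horodecki and Pankowski \cite{GHP} showed that the one-particle reduction of two fermions is not multiplicative for any $p>2$ if $M$ is large. In their example the paired state and the Slater determinant become equally good at $p=2$ as $M\to\infty$. Thus $p=2$ is the borderline case, and an estimate that decides it must be sharp for both kinds of states.

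For tensor powers of the two-fermion space, this borderline case was studied by Christandl, Schuch and Winter \cite{CSW}. They considered the largest value of $\tr\gamma^2$ when one particle is kept from each of $K$ antisymmetric pairs. Slater determinants give $2^{-K}$, and their upper bound, obtained by linear programming, is $(3/4)^K$. A special case of our theorem is that the answer is $2^{-K}$.

\medskip
The paper is arranged as follows. Section~\ref{hs} contains the main result, Theorem~\ref{main}, and its consequence for several species of fermions, Theorem~\ref{species}. In Section~\ref{pairing} we use a pairing state to show that the exponent $2$ is optimal, and we obtain the sharp bounds for the other Schatten norms and for the largest eigenvalue. Section~\ref{mixed} gives applications to many copies of a fermionic mixed state. The proof of Theorem~\ref{main} is in Section~\ref{proofs}.

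\medskip
We use the following conventions. All Hilbert spaces are finite-dimensional. The one-particle space $\cH$ has dimension $M\ge N$. We regard $\wedge^N\cH$ as a subspace of $\otimes^N\cH$, with orthogonal projection $P_N$, and operators on $\wedge^N\cH$ are extended by zero. Given an orthonormal basis $\{u_j\}$ and a set $S$ of indices, $u_S$ is the \emph{normalized} Slater determinant built from $\{u_j\}_{j\in S}$, in increasing order. For any operator $X$ on $\otimes^N\cH$ we write
\[
X_r=\tr_{r+1\cdots N}X,\qquad 0\le r\le N,
\]
so that $X_0=\tr X$. States are density matrices of unit trace, and $\|\cdot\|_p$ is the Schatten norm.

\section{Hilbert--Schmidt norm and entropy}\label{hs}

\begin{defi}
The \emph{maximal output $p$-norm} of a completely positive map $\Omega$ is
\[
\nu_p(\Omega)=\max_\rho\|\Omega(\rho)\|_p,\qquad 1\le p\le\infty,
\]
where the maximum is over all states. A state that attains it is called a \emph{maximizer}. The \emph{R\'enyi entropy} of a state is $S_p(\rho)=(1-p)^{-1}\ln\tr\rho^p$, with the usual limits at $p=0,1,\infty$. It is non-increasing in $p$, and $S_1=S$ is the von Neumann entropy.
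\end{defi}

Let $\Phi_N(\rho)=\tr_{2\cdots N}\rho$ be the map that sends a state on $\wedge^N\cH$ to its one-particle density matrix. The Pauli principle gives $\nu_p(\Phi_N)=N^{1/p-1}$.

\begin{thm}[Multiplicative Pauli principle]\label{main}
For all $M\ge N\ge1$ and every completely positive map $\Omega$,
\begin{equation}\label{mult}
\nu_2(\Phi_N\otimes\Omega)=\nu_2(\Phi_N)\,\nu_2(\Omega)=N^{-1/2}\,\nu_2(\Omega).
\end{equation}
If $N\ge2$ and $\Omega\neq0$, the maximizers for $\nu_2(\Phi_N\otimes\Omega)$ are exactly the states $\proj{\Psi}\otimes\sigma$, where $\Psi$ is a Slater determinant and $\sigma$ is a maximizer for $\nu_2(\Omega)$.
\end{thm}

\begin{remark}
For $N=1$ the map $\Phi_N$ is the identity, and for $N=M-1$ it is the Werner--Holevo channel. In these cases every pure fermionic state is a Slater determinant, and \eqref{mult} is covered by the work of King and Ruskai \cite{KR}. Tensor powers of the Werner--Holevo channel were treated by Yura \cite{Yu} and by Matsumoto and Yura \cite{MY}. Theorem~\ref{main} supplies the whole remaining range $2\le N\le M-2$. For a single system, without $\Omega$, the Pauli principle has recently been extended to every permutation symmetry by Reuvers \cite{R}.
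\end{remark}

Since $\Omega$ is arbitrary, the theorem can be iterated. Consider $K$ species of fermions, for instance the spin components of a Fermi gas, with $N_i$ particles of species $i$. We make no assumption about the correlations between the species.

\begin{thm}[Several species]\label{species}
Let $N_1,\dots,N_K\ge2$, and let $\rho$ be any state on $\wedge^{N_1}\cH_1\otimes\dots\otimes\wedge^{N_K}\cH_K$. Let
\[
\gamma=(\Phi_{N_1}\otimes\dots\otimes\Phi_{N_K})(\rho)
\]
be the $K$-particle density matrix that contains one particle of each species. Then
\begin{equation}\label{purity}
\tr\gamma^2\le\frac1{N_1\cdots N_K}
\qquad\text{and}\qquad
S_p(\gamma)\ge\sum_{i=1}^K\ln N_i\quad(0\le p\le2).
\end{equation}
There is equality in any one of these inequalities if and only if $\rho$ is a tensor product of pure Slater determinants.
\end{thm}

\begin{proof}
Apply Theorem~\ref{main} with $\Omega=\Phi_{N_2}\otimes\dots\otimes\Phi_{N_K}$ and use induction on $K$. This gives the first inequality and its cases of equality. The second follows from $S_p\ge S_2$, and equality in it forces equality in the first. For a product of Slater determinants, $\gamma$ is a normalized projection of rank $N_1\cdots N_K$, so equality holds throughout.
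\end{proof}

\begin{remark}
When all $N_i=2$, the theorem says that $\tr\gamma^2\le2^{-K}$, in place of the bound $(3/4)^K$ of \cite{CSW}. The sharp value was known in dimension three \cite{Yu}. For $K=2$ it can also be deduced from the rank-two estimate in \cite[Lemma~4.1]{BGH}, which was found in the study of Werner state distillability.
\end{remark}

\begin{remark}
Theorem~\ref{species} is the counterpart for distinct species, in every order $K$, of the entropy and Hilbert--Schmidt conjectures of \cite{CLR}. It also applies to a single species, because $\wedge^N\cH\subset\wedge^{N_1}\cH\otimes\dots\otimes\wedge^{N_K}\cH$ when $\sum_iN_i=N$. For $N\ge2K$, the $K$-particle density matrix of $N$ identical fermions therefore satisfies
\[
\tr\gamma_K^2\le\lfloor N/K\rfloor^{-K}.
\]
Bounds of order $N^{-K}$ are due to Christiansen \cite{Chr} for $K=2$ and to Visconti \cite{V} for general $K$. The inclusion above discards part of the antisymmetry, and we do not obtain the single-species Slater value $\binom NK^{-1}$ in this paper.
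\end{remark}

\section{Pairing between species}\label{pairing}

For two species with $N$ particles each and $\cH_1=\cH_2=\C^M$, Yang's pairing state \cite{Y} takes the form
\[
\Psi_{M,N}=\tbinom MN^{-1/2}\sum_{|S|=N}u_S\otimes u_S .
\]
The following computation is the two-species version of the one in \cite[Section~3]{CLR}.

\begin{prop}\label{pairprop}
Let $M\ge N\ge2$ and $\chi=M^{-1/2}\sum_ju_j\otimes u_j$. The density matrix of $\Psi_{M,N}$ that contains one particle of each species is
\[
\gamma=\frac{M-N}{N(M-1)}\proj{\chi}+\frac{N-1}{NM(M-1)}\,\mathbf 1 .
\]
Its largest eigenvalue is $(M-N+1)/(NM)$, which tends to $1/N$ as $M\to\infty$.
\end{prop}

\begin{proof}
The signs produced by the two species cancel. Counting the sets $S$ that contribute, we find
\[
N^2\tbinom MN\,\langle u_a\otimes u_b,\gamma\,u_{a'}\otimes u_{b'}\rangle=
\begin{cases}
\binom{M-1}{N-1}&\text{if }a=b=a'=b',\\[2pt]
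\binom{M-2}{N-1}&\text{if }a=b\ne a'=b',\\[2pt]
\binom{M-2}{N-2}&\text{if }a=a'\ne b=b',
\end{cases}
\]
and all other matrix elements vanish. This is the stated formula.
\end{proof}

A product of Slater determinants has $\|\gamma\|_p=N^{2/p-2}$, which is smaller than $1/N$ when $p>2$. Thus, for every $N\ge2$ and every $p>2$,
\[
\nu_p(\Phi_N\otimes\Phi_N)>\nu_p(\Phi_N)^2\qquad\text{if $M$ is large enough.}
\]
For $N=2$ this is the counterexample of \cite{GHP}. It shows that the exponent $2$ in Theorems~\ref{main} and~\ref{species} cannot be increased. Because pairing states and Slater determinants tie at $p=2$ in the limit, the one inequality at $p=2$ determines the optimal constants on both sides of the transition.

\begin{thm}[Schatten norms and largest eigenvalue]\label{allp}
Let $N\ge2$, and let $\Lambda_p(K,N)=\sup_M\nu_p(\Phi_N^{\otimes K})$ be the supremum of $\|\gamma\|_p$ over all states of $K$ species with $N$ particles each.
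\begin{enumerate}
\item[(a)] If $1\le p\le2$, then $\Lambda_p(K,N)=N^{-K(1-1/p)}$.
\item[(b)] If $2\le p\le\infty$, then $\Lambda_p(K,N)\le N^{-K/2}$, with equality for even $K$.
\item[(c)] If $2\le p\le\infty$ and $K$ is odd, then $\Lambda_p(K,2)=2^{1/p-(K+1)/2}$.
\end{enumerate}
\end{thm}

\begin{proof}
Part (a) restates \eqref{purity}. In (b), the upper bound follows from $\|\gamma\|_p\le\|\gamma\|_2$, and a product of $K/2$ pairing states attains it as $M\to\infty$.

In (c) we may assume, by convexity, that the state is pure. Exchanging the two particles in all species at once multiplies it by $(-1)^K=-1$, so it belongs to $\wedge^2(\cH_1\otimes\dots\otimes\cH_K)$. By the Yang--Youla normal form \cite{Y,Yo}, the nonzero eigenvalues of $\gamma$ then occur in equal pairs. Hence $\|\gamma\|_p\le2^{1/p-1/2}\|\gamma\|_2\le2^{1/p-(K+1)/2}$. A product of $(K-1)/2$ pairing states and one Slater determinant attains this value as $M\to\infty$.
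\end{proof}

\begin{remark}
In the many-body normalization, in which the trace is $N^K$, part (b) says that no eigenvalue exceeds $N^{K/2}$. This is the power of $N$ in Yang's conjecture for even $K$ (see \cite[Section~3]{CLR}), here for distinct species and with the optimal constant $1$. In terms of entropy,
\[
\lim_{K\to\infty}\frac1K\inf_{M,\rho}S_p(\gamma)=
\begin{cases}
\ln N&\text{if }0\le p\le2,\\[2pt]
\dfrac p{2(p-1)}\ln N&\text{if }2\le p\le\infty.
\end{cases}
\]
\end{remark}

\section{Entanglement for many copies of a fermionic mixed state}\label{mixed}

Suppose that $N$ parties share $K$ copies of an $N$-fermion state, and that each party holds one particle from every copy. The copies play the role of species. In \cite{CLR}, eigenvalue bounds are converted into bounds on the antisymmetric projection of a product vector. We can do the same for $P_N^{\otimes K}$.

\begin{cl}\label{projbound}
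For unit vectors $a_1,\dots,a_N\in\otimes^K\cH$, one for each party,
\[
\big\|P_N^{\otimes K}(a_1\otimes\dots\otimes a_N)\big\|^2\le(N!)^{-K/2}.
\]
For $N=2$ the best bound that is independent of $M$ is $2^{-\lceil K/2\rceil}$.
\end{cl}

\begin{proof}
Let $a$ be a unit vector of the first party and let $b$ be any vector of the other parties. For a unit vector $\psi$ in the range of $P_N^{\otimes K}$, with density matrix $\gamma$ on the first party, we have $|\langle\psi,a\otimes b\rangle|^2\le\|\gamma\|_\infty\|b\|^2$. Equality holds for the leading Schmidt vectors of $\psi$. Therefore
\[
\|P_N^{\otimes K}(a\otimes b)\|^2\le\Lambda_\infty(K,N)\,\|b\|^2,
\]
and this constant is optimal. Now use Theorem~\ref{allp}, the identity $P_N=P_N(\mathbf 1\otimes P_{N-1})$, and induction on $N$.
\end{proof}

The \emph{relative entropy of entanglement} $\er(\rho)$ is the minimum of $\tr\rho(\ln\rho-\ln\sigma)$ over all convex combinations $\sigma$ of product states of the $N$ parties. It is not additive on fermionic states \cite{VW,ZCH}, so one studies the regularization $\er^\infty(\rho)=\lim_K\frac1K\er(\rho^{\otimes K})$. The \emph{entanglement of formation} $\ef(\rho)$ is the least average entanglement entropy among the decompositions of $\rho$ into pure states. We take it between the first party and the rest.

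\begin{thm}\label{ent}
Let $N\ge2$, and let $\rho$ be any state on $\wedge^N\cH$. Then
\begin{equation}\label{entbounds}
\er^\infty(\rho)\ge\tfrac12\ln N!
\qquad\text{and}\qquad
\ef(\rho^{\otimes K})\ge K\ln N\quad\text{for all }K.
\end{equation}
The first constant is the best one that is independent of $M$. In the second inequality there is equality if and only if $\rho$ is a convex combination of Slater determinants.
\end{thm}

\begin{proof}
Apply the monotonicity of the relative entropy to the measurement $\{P_N^{\otimes K},\mathbf 1-P_N^{\otimes K}\}$. It shows that the relative entropy of $\rho^{\otimes K}$ with respect to $\sigma$ is at least $-\ln\tr P_N^{\otimes K}\sigma$. If $\sigma$ is a convex combination of product states, this is at least $\frac K2\ln N!$ by Corollary~\ref{projbound}.

For optimality, let $\alpha=P_N/\binom MN$. Zhu, Chen and Hayashi \cite{ZCH} proved that $\er(\alpha^{\otimes2})=\ln\big(M^N/\binom MN\big)$; for $N=2$ see also \cite{VW}. By subadditivity, $\er^\infty(\alpha)\le\frac12\er(\alpha^{\otimes2})$, and the right side tends to $\frac12\ln N!$ as $M\to\infty$.

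Every pure state in a decomposition of $\rho^{\otimes K}$ lies in $\otimes^K(\wedge^N\cH)$, so the second inequality follows from Theorem~\ref{species} with $p=1$. If equality holds, an optimal decomposition consists of products of Slater determinants, and tracing out $K-1$ copies writes $\rho$ as a mixture of Slater determinants. The converse is immediate.
\end{proof}

\begin{remark}
For $N=2$, the bounds of \cite{CSW} are $\frac12\ln\frac43$ and $K\ln\frac43$. The case $N=2$, $K=1$ of the second inequality is \cite[Theorem~4.1]{CLR}.
\end{remark}

\section{Proof of the main theorem}\label{proofs}

The proof compares two estimates for a maximizer. Contracting all $N$ fermions with random orbitals leaves a vector of the second system alone, so the mean squared norm of its output is bounded above in terms of $\nu_2(\Omega)$. The Euler--Lagrange equation and two trace inequalities bound the same mean from below.

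We begin with a standard Gaussian identity. Let $g=g_1\otimes\dots\otimes g_s$, where all components of $g_1,\dots,g_s\in\cH$ are independent standard complex Gaussians. Then $\EE\,\proj{g_j}\otimes\proj{g_j}$ is the identity plus the swap on $\cH\otimes\cH$. Let $A$ and $B$ be operators on $\cL\otimes(\otimes^s\cH)$ that commute with the permutations of the $s$ factors $\cH$. Expanding the product over $j$ gives
\begin{equation}\label{wick}
\EE\,\tr_{\cL}\big[\langle g|A|g\rangle\,\langle g|B|g\rangle\big]=\sum_{i=0}^s\binom si\tr\big[A_{(i)}B_{(i)}\big],
\end{equation}
where $A_{(i)}$ is the partial trace that keeps $\cL$ and $i$ of the factors $\cH$.

The first trace inequality is a form of Yang's bound. Its proof follows the Cauchy--Schwarz argument of \cite[Section~3]{CLR}, but retains the gain that comes from the occupied orbitals.

\begin{lm}\label{lemE}
Let $l\ge1$, let $c$ be an operator on $\cH$, let $R$ be an operator on $\wedge^l\cH$, and put $X=(c\otimes\mathbf 1)R$. Then
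\begin{equation}\label{E}
l\,\|\tr_1X\|_2^2+(l-1)\,\|X\|_2^2\le\|c\|_2^2\,\|R\|_2^2 .
\end{equation}
\end{lm}

\begin{proof}
Write $c=\sum_as_a|v_a\rangle\langle w_a|$ with $s_a\ge0$ and orthonormal bases $\{v_a\}$ and $\{w_a\}$. Put $R_{S,U}=\langle w_S,Rv_U\rangle$ and $m(S)=\sum_{a\in S}s_a^2$. Then
\begin{equation}\label{E1}
l\,\|X\|_2^2=\sum_{S,U}m(S)\,|R_{S,U}|^2 .
\end{equation}
The operator $\tr_1X$ lives on $\wedge^{l-1}\cH$, and for $|I|=|J|=l-1$,
\[
l\,\langle w_I,(\tr_1X)v_J\rangle=\sum_{a\notin I\cup J}\pm\,s_a\,R_{I\cup\{a\},J\cup\{a\}} .
\]
By Cauchy--Schwarz,
\begin{align*}
l^2\|\tr_1X\|_2^2
&\le\sum_{I,J}\big(\|c\|_2^2-m(I)\big)\sum_{a\notin I\cup J}|R_{I\cup\{a\},J\cup\{a\}}|^2\\
&\le\sum_{S,U}|R_{S,U}|^2\sum_{a\in S}\big(\|c\|_2^2-m(S\setminus\{a\})\big)\\
&=\sum_{S,U}|R_{S,U}|^2\big(l\,\|c\|_2^2-(l-1)\,m(S)\big).
\end{align*}
In the second line we enlarged a sum of non-negative terms from $a\in S\cap U$ to $a\in S$. Insert \eqref{E1} and divide by $l$.
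\end{proof}

In the second trace inequality, $c$ acts on all particles except the first. The inequality controls all partial traces of the product at once.

\begin{lm}\label{lemF}
Let $N\ge1$, let $c$ be an operator on $\wedge^{N-1}\cH$, let $R$ be an operator on $\wedge^N\cH$, and put $X=(\mathbf 1\otimes c)R$. Then
\begin{equation}\label{F}
\sum_{r=1}^N\binom Nr\|X_r\|_2^2\le\|c\|_2^2\,\|R\|_2^2 .
\end{equation}
\end{lm}

\begin{proof}
\emph{Step 1.} We first prove a one-particle estimate for rectangular operators. Let $1\le n\le N$, and consider linear maps
\[
Q:\wedge^n\cH\to\wedge^N\cH,\qquad b:\wedge^{N-1}\cH\to\wedge^{n-1}\cH .
\]
Then $Y=(\mathbf 1\otimes b)Q$ is an operator on $\otimes^n\cH$. We claim that
\begin{equation}\label{base}
N\,\|Y_1\|_2^2\le\|b\|_2^2\,\|Q\|_2^2-(n-1)\tr\big[(Q^*Q)_1(bb^*)_1\big],
\end{equation}
where the last term is absent if $n=1$.

Put $A=(Q^*Q)_1$ and $B=(bb^*)_1$, with $B=0$ if $n=1$. Choose an orthonormal basis $\{u_j\}$ in which $B$ is diagonal. For $|S|=n-1$, the vector $P_n(u_j\otimes u_S)$ equals $\pm n^{-1/2}u_{S\cup\{j\}}$ if $j\notin S$, and it vanishes otherwise. Hence
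\[
Y_1u_j=n^{-1/2}\sum_{S\not\ni j}\pm\,\big(\mathbf 1\otimes\langle b^*u_S|\big)\,Qu_{S\cup\{j\}} .
\]
The Pauli principle says that $\|(\mathbf 1\otimes\langle\xi|)\eta\|\le N^{-1/2}\|\xi\|\,\|\eta\|$ for $\eta\in\wedge^N\cH$. The triangle inequality and Cauchy--Schwarz now give
\[
Nn\,\|Y_1u_j\|^2\le\Big(\sum_{S\not\ni j}\|b^*u_S\|^2\Big)\Big(\sum_{U\ni j}\|Qu_U\|^2\Big)
=\big(\|b\|_2^2-(n-1)B_{jj}\big)\,nA_{jj}.
\]
Since $B$ is diagonal, summing over $j$ proves \eqref{base}.

\emph{Step 2.} Put
\[
x_r=\|X_r\|_2^2\quad(1\le r\le N),\qquad
y_i=\tr\big[(R^*R)_i(cc^*)_i\big]\quad(0\le i\le N-1),
\]
and $y_N=0$. Fix $s$ with $0\le s\le N-1$, and place the Gaussian vector $g=g_1\otimes\dots\otimes g_s$ in the last $s$ factors. We apply \eqref{base} with $n=N-s$ and
\[
Q=R\,(\mathbf 1\otimes|g\rangle),\qquad b=(\mathbf 1\otimes\langle g|)\,c .
\]
Then $Y=\langle g|X|g\rangle$, $Q^*Q=\langle g|R^*R|g\rangle$ and $bb^*=\langle g|cc^*|g\rangle$. The operator $X$ commutes with the permutations of particles $2,\dots,N$, and $R^*R$ and $cc^*$ commute with all permutations of their particles. We can therefore average each term of \eqref{base} by means of \eqref{wick}, and we obtain
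\begin{equation}\label{lifted}
N\sum_{i=0}^s\binom si x_{i+1}\le\sum_{i=0}^s\binom si y_i-(N-1-s)\sum_{i=0}^s\binom si y_{i+1}.
\end{equation}

\emph{Step 3.} Sum \eqref{lifted} over $s=0,\dots,N-1$, using
\[
\sum_{s=0}^{N-1}\binom si=\binom N{i+1},\qquad
\sum_{s=0}^{N-1}(N-1-s)\binom si=\binom N{i+2}.
\]
The right side telescopes:
\[
N\sum_{r=1}^N\binom Nr x_r\le\sum_{i=0}^{N-1}\binom N{i+1}y_i-\sum_{i=0}^{N-2}\binom N{i+2}y_{i+1}=Ny_0 .
\]
Since $y_0=\|c\|_2^2\|R\|_2^2$, this is \eqref{F}.
\end{proof}

Both lemmas remain valid in the presence of an auxiliary space $E$ that is traced out. Indeed, each has the form $q(cR)\le\|c\|_2\|R\|_2$, where $q$ is a seminorm and identity factors are suppressed. Let $\{h_\alpha\}$ be a basis of Hermitian operators on $E$ with $\tr h_\alpha h_\beta=\delta_{\alpha\beta}$. For $\mathbf c=\sum_\alpha c_\alpha\otimes h_\alpha$ and $\mathbf R=\sum_\alpha R_\alpha\otimes h_\alpha$ we then have
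\begin{equation}\label{aux}
q\big(\tr_E[\mathbf c\,\mathbf R]\big)=q\Big(\sum_\alpha c_\alpha R_\alpha\Big)
\le\sum_\alpha q(c_\alpha R_\alpha)\le\|\mathbf c\|_2\,\|\mathbf R\|_2 .
\end{equation}

\begin{proof}[\bf Proof of Theorem~\ref{main}]
We may assume that $\Omega\ne0$. Write $\Omega(\sigma)=\tr_F\,V\sigma V^*$ with a linear map $V:\cK\to E\otimes F$, and put
\[
\mu=\nu_2(\Omega)^2,\qquad T=\nu_2(\Phi_N\otimes\Omega)^2 .
\]
Product states show that $T\ge\mu/N>0$. By convexity, there is a pure maximizer $\psi\in\wedge^N\cH\otimes\cK$ for $T$. Fix any such $\psi$, and let $\phi=(\mathbf 1\otimes V)\psi$.

For $0\le r\le N$, let $\gamma_r$ be the $r$-particle density matrix of $\psi$. Let $\rho_E^{(r)}$ be the partial trace of $\proj\phi$ that keeps $r$ particles and $E$, and define $\rho_F^{(r)}$ in the same way. Put
\[
d_r=\|\gamma_r\|_2^2,\qquad e_r=\|\rho_E^{(r)}\|_2^2=\|\rho_F^{(N-r)}\|_2^2 .
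\]
The last equality comes from the Schmidt decomposition of $\phi$. Note that $d_r>0$ and $e_1=T$.

\medskip
\emph{Step 1: contraction with random orbitals.} With $g=g_1\otimes\dots\otimes g_N$, consider the vector $\xi=(\langle g|\otimes\mathbf 1)\psi\in\cK$. It satisfies $\|\xi\|^2=\langle g|\gamma_N|g\rangle$ and $\Omega(\proj\xi)=\langle g|\rho_E^{(N)}|g\rangle$. By the definition of $\mu$, we have $\|\Omega(\proj\xi)\|_2^2\le\mu\|\xi\|^4$. Averaging with \eqref{wick} gives
\begin{equation}\label{upper}
\sum_{r=0}^N\binom Nr e_r\le\mu\sum_{r=0}^N\binom Nr d_r .
\end{equation}

\medskip
\emph{Step 2: the Euler--Lagrange equation.} From now on, $\rho_E^{(1)}$ acts on particle $1$ and $E$, and $\rho_F^{(N-1)}$ acts on particles $2,\dots,N$ and $F$. The Schmidt decomposition shows that $\rho_E^{(1)}\phi=\rho_F^{(N-1)}\phi$. The operator $\Sigma=\tr_{EF}\big[\rho_E^{(1)}\proj\phi\big]$ on $\otimes^N\cH$ thus has two representations,
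\begin{equation}\label{two}
\Sigma=\tr_E\big[\rho_E^{(1)}\rho_E^{(N)}\big]=\tr_F\big[\rho_F^{(N-1)}\rho_F^{(N)}\big].
\end{equation}
It has trace $T$, and it commutes with the permutations of particles $2,\dots,N$. Its partial trace onto a set of $r$ particles is therefore $\Sigma_r$ if the set contains particle $1$, and it is
\[
\Sigma_r'=\tr_1\Sigma_{r+1}
\]
otherwise.

Fix $r$, and let $Z$ be the average, over all sets of $r$ particles, of the operator $\gamma_r$ acting on that set. Then $Z$ is Hermitian, it preserves $\wedge^N\cH$, and $\langle\psi,Z\psi\rangle=d_r$. For real $t$ put $\psi_t=(\mathbf 1+tZ)\psi$. The function
\[
t\mapsto\big\|(\Phi_N\otimes\Omega)(\proj{\psi_t})\big\|_2^2-T\|\psi_t\|^4
\]
is non-positive and vanishes at $t=0$. Its derivative there, which is $4\operatorname{Re}\tr Z\Sigma-4Td_r$, must vanish. A fraction $r/N$ of the sets contain particle $1$, and so
\[
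Td_r=\operatorname{Re}\Big(\frac{N-r}N\tr\gamma_r\Sigma_r'+\frac rN\tr\gamma_r\Sigma_r\Big).
\]
Here and below, terms with coefficient zero are omitted. By Cauchy--Schwarz and the convexity of the square,
\begin{equation}\label{EL}
NT^2d_r\le(N-r)\|\Sigma_r'\|_2^2+r\|\Sigma_r\|_2^2,\qquad0\le r\le N .
\end{equation}

\medskip
\emph{Step 3: the trace inequalities.} The first representation in \eqref{two} gives $\Sigma_l=\tr_E[\rho_E^{(1)}\rho_E^{(l)}]$ for $l\ge1$. Lemma~\ref{lemE}, in the form \eqref{aux}, yields
\begin{equation}\label{Eside}
l\,\|\Sigma_{l-1}'\|_2^2+(l-1)\|\Sigma_l\|_2^2\le Te_l,\qquad1\le l\le N .
\end{equation}
For the second representation we use Lemma~\ref{lemF}, with $F$ as the auxiliary space. Since $\|\rho_F^{(N-1)}\|_2^2=T$ and $\|\rho_F^{(N)}\|_2^2=e_0$, it yields
\begin{equation}\label{Fside}
\sum_{r=1}^N\binom Nr\|\Sigma_r\|_2^2\le Te_0 .
\end{equation}
Multiply \eqref{Eside} by $\binom Nl$, sum over $l$, and add \eqref{Fside}. Because $(r+1)\binom N{r+1}=(N-r)\binom Nr$, the result is the middle inequality in the chain
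\begin{equation}\label{chain}
\begin{aligned}
NT^2\sum_{r=0}^N\binom Nr d_r
&\le\sum_{r=0}^N\binom Nr\Big((N-r)\|\Sigma_r'\|_2^2+r\|\Sigma_r\|_2^2\Big)\\
&\le T\sum_{r=0}^N\binom Nr e_r\ \le\ T\mu\sum_{r=0}^N\binom Nr d_r .
\end{aligned}
\end{equation}
The outer inequalities are \eqref{EL} and \eqref{upper}. Hence $T\le\mu/N$, which proves \eqref{mult}.

\medskip
\emph{Step 4: the maximizers.} Let $N\ge2$. Since $T=\mu/N$, every inequality used in \eqref{chain} is an equality. In particular, this is true of \eqref{Eside} for $l=2$. In that case $q(X)^2=2\|\tr_1X\|_2^2+\|X\|_2^2$, so $q$ is a Hilbert space norm. Equality in the triangle inequality in \eqref{aux} means that each $(c_\alpha\otimes\mathbf 1)R_\alpha$ is a non-negative multiple of their sum $\Sigma_2$, which is nonzero because its trace is $T$.

Write $c(h)=\tr_E[\rho_E^{(1)}h]$ for an operator $h$ on $E$. Then $c_\alpha=c(h_\alpha)=\tr_2R_\alpha$. Tracing out the second particle shows that $c(h_\alpha)^2$ is a non-negative multiple of $\Sigma_1=\sum_\alpha c_\alpha^2$. The basis $\{h_\alpha\}$ was arbitrary, so the same holds for $c(h)^2$ for every Hermitian $h$. If $h\ge0$, then $c(h)\ge0$, and taking square roots shows that $c(h)$ is a multiple of $\Sigma_1^{1/2}$. By linearity this holds for all $h$. Therefore
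\[
\rho_E^{(1)}=\tau\otimes\rho_E^{(0)},
\]
where $\tau$ is the one-particle density matrix of $\phi/\|\phi\|$.

Now $\mu/N=T=e_0\tr\tau^2$. We have $e_0\le\mu$, because $\rho_E^{(0)}$ is an output of $\Omega$, and $\tau\le1/N$. Hence $N\tau$ is a projection of rank $N$. All the fermions in $\phi$ then lie in its range, so $\phi=\Psi\otimes\phi'$, where $\Psi$ is the Slater determinant of that range. With $\xi=(\langle\Psi|\otimes\mathbf 1)\psi$ we have $\phi'=V\xi$, and so $T\le\mu\|\xi\|^4/N$. This forces $\|\xi\|=1$. Thus $\psi=\Psi\otimes\xi$, and $\xi$ is a maximizer for $\Omega$.

Finally, let a mixed maximizer be decomposed into pure states. By the strict convexity of $\|\cdot\|_2^2$, all of them are maximizers with the same output. The output determines $\Psi$ up to a phase, so the mixed maximizer has the form $\proj\Psi\otimes\sigma$, with $\sigma$ a maximizer for $\Omega$. Conversely, every such state gives the value $\mu/N$.
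\end{proof}

\begin{thebibliography}{99}

\bibitem{BGH} K.~Bharti, R.~Gajjala and T.~Haug, \emph{Two-copy nondistillability of Werner states: sharp partial-trace inequalities and finite-copy extensions}, arXiv:2607.24479.

\bibitem{CLR} E.~A.~Carlen, E.~H.~Lieb and R.~Reuvers, \emph{Entropy and entanglement bounds for reduced density matrices of fermionic states}, Commun. Math. Phys. \textbf{344} (2016), 655--671.

\bibitem{CSW} M.~Christandl, N.~Schuch and A.~Winter, \emph{Entanglement of the antisymmetric state}, Commun. Math. Phys. \textbf{311} (2012), 397--422.

\bibitem{Chr} M.~R.~Christiansen, \emph{Hilbert--Schmidt estimates for fermionic 2-body operators}, arXiv:2305.00834.

\bibitem{Col} A.~J.~Coleman, \emph{Structure of fermion density matrices}, Rev. Mod. Phys. \textbf{35} (1963), 668--686.

\bibitem{GHP} A.~Grudka, M.~Horodecki and \L.~Pankowski, \emph{Constructive counterexamples to additivity of minimum output R\'enyi entropy of quantum channels for all $p>2$}, J. Phys. A \textbf{43} (2010), 425304.

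\bibitem{Has} M.~B.~Hastings, \emph{Superadditivity of communication capacity using entangled inputs}, Nature Physics \textbf{5} (2009), 255--257.

\bibitem{HW} P.~Hayden and A.~Winter, \emph{Counterexamples to the maximal $p$-norm multiplicativity conjecture for all $p>1$}, Commun. Math. Phys. \textbf{284} (2008), 263--280.

\bibitem{KR} C.~King and M.~B.~Ruskai, \emph{Comments on multiplicativity of maximal $p$-norms when $p=2$}, Quantum Inf. Comput. \textbf{4} (2004), 500--512.

\bibitem{MY} K.~Matsumoto and F.~Yura, \emph{Entanglement cost of antisymmetric states and additivity of capacity of some quantum channels}, J. Phys. A \textbf{37} (2004), L167.

\bibitem{R} R.~Reuvers, \emph{Minimal output entropy for the channels that add or remove a box of a Young diagram, and a Pauli principle for every permutation symmetry}, arXiv:2609.33498.

\bibitem{V} F.~L.~A.~Visconti, \emph{Hilbert--Schmidt norm estimates for fermionic reduced density matrices}, arXiv:2504.03488.

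\bibitem{VW} K.~G.~H.~Vollbrecht and R.~F.~Werner, \emph{Entanglement measures under symmetry}, Phys. Rev. A \textbf{64} (2001), 062307.

\bibitem{WH} R.~F.~Werner and A.~S.~Holevo, \emph{Counterexample to an additivity conjecture for output purity of quantum channels}, J. Math. Phys. \textbf{43} (2002), 4353--4357.

\bibitem{Y} C.~N.~Yang, \emph{Concept of off-diagonal long-range order and the quantum phases of liquid He and of superconductors}, Rev. Mod. Phys. \textbf{34} (1962), 694--704.

\bibitem{Yo} D.~C.~Youla, \emph{A normal form for a matrix under the unitary congruence group}, Canad. J. Math. \textbf{13} (1961), 694--704.

\bibitem{Yu} F.~Yura, \emph{Entanglement cost of three-level antisymmetric states}, J. Phys. A \textbf{36} (2003), L237.

\bibitem{ZCH} H.~Zhu, L.~Chen and M.~Hayashi, \emph{Additivity and non-additivity of multipartite entanglement measures}, New J. Phys. \textbf{12} (2010), 083002.

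\end{thebibliography}

\end{document}
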